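\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ar}[1]{\mathrm{A}(\mathrm{#1})}

\title{Concavity of holographic entanglement entropy and failure of the equal
area law for spherical black holes in 5D Gauss-Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The holographic entanglement entropy (HEE) of a polar cap is studied analytically
in the (4+1)-dimensional spherical Gauss-Bonnet AdS black hole, with no expansion
in the mass, the coupling or the size of the cap. For every opening angle
$\theta_0<\pi/4$ and every pressure $0<P<P_c$, we prove that the HEE is a strictly
concave function of the mass between the two coexisting black holes. The equal area
law on the temperature-HEE plane therefore fails at all these pressures, always in
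the same direction, and we obtain a sharp lower bound on the violation. Near the
critical point the relative violation is at least of order $(1-P/P_c)^{1/2}$, while
the first law of entanglement entropy would give $(1-P/P_c)^{3/2}$. Concavity and
the failure of the law are also proved for Reissner-Nordstr\"om AdS black holes in
four and all higher dimensions.
\end{abstract}

\section{Introduction}

Through the gauge-gravity duality \cite{Maldacena}, phase transitions of AdS black
holes describe phase transitions of strongly coupled field theories. A much studied
example is the van der Waals-like transition between small and large black holes.
It occurs in Reissner-Nordstr\"om AdS (RN-AdS) spacetime \cite{Chamblin} and,
without any charge, in five-dimensional Gauss-Bonnet gravity \cite{CaiPV}.

Johnson \cite{Johnson} observed that the curve of temperature against holographic
entanglement entropy (HEE) has a van der Waals loop too. Maxwell's equal area law
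was then reported to hold on this curve \cite{Nguyen,He}. Sun, Xu and Zhao
\cite{SXZ} found numerical evidence to the contrary for both families of black
holes. They attributed the failure to a linear relation between the regularized HEE
$\delta S$ and the mass $M$, namely the first law of entanglement entropy
\cite{Bhattacharya,Faulkner}. McCarthy, Kubiz\v{n}\'ak and Mann \cite{MKM} extended
the RN-AdS numerics, and explained the near equality of the areas close to
criticality by an expansion on the $T-M$ plane.

These arguments treat $\delta S\propto M$ as exact, although it is only the first
order of perturbation theory. For balls in flat space the second order is known and
is negative, both in Einstein gravity \cite{Blanco} and in Gauss-Bonnet gravity
\cite{Banerjee}. The opposite limit of large regions was recently studied in
\cite{Adhikari}. Neither limit controls a cap of fixed size along the loop, and the
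effect to be decided becomes arbitrarily small at the critical point. We know of no
earlier proof that the law fails for a given cap at all subcritical pressures.

In this paper we give such a proof. Let I and II be the closed regions between an
isobar and the coexistence line $T=T^*$ on the $T-\delta S$ plane, lying above and
below that line respectively. Let I$'$ and II$'$ be their counterparts on the $T-M$
plane, and put
\begin{equation}
\Delta=\frac{\Ar{I}-\Ar{II}}{\Ar{I}},\qquad
\Delta_M=\frac{\Ar{I'}-\Ar{II'}}{\Ar{I'}},\qquad p=\frac{P}{P_c}.
\end{equation}
We take a cap $\theta\le\theta_0$ at the cutoff radius $r_0$, with
\begin{equation}\label{range}
0<\theta_0<\pi/4,\qquad r_0^2\cos2\theta_0\ge\tilde L^2,
\end{equation}
where $\tilde L$ is the AdS radius. This includes the caps $\theta_0=0.1$ and $0.5$
of \cite{SXZ}. We shall prove the following statements, which also survive the
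removal of the cutoff.
\begin{enumerate}
\item[(i)] For every $0<p<1$, $\delta S$ is strictly increasing and strictly concave
in $M$ between the two coexisting black holes.
\item[(ii)] For every $0<p<1$, $\Delta>\Delta_M>0$, with $\Delta_M$ given by
\eqref{DM}. The bound is approached by small caps.
\item[(iii)] Near $p=1$, $\Delta\ge C(\theta_0)(1-p)^{1/2}$ with $C(\theta_0)>0$,
whereas $\Delta_M\sim\frac{4\sqrt6}{35}(1-p)^{3/2}$.
\item[(iv)] Statement (i) and the inequalities in (ii) hold for RN-AdS black holes
in $d+1\ge4$ dimensions, at every nonzero subcritical charge.
\end{enumerate}
By (iii), the ratio $\Delta/\Delta_M$ diverges at the critical point for each fixed
cap. There the first law accounts for a vanishing fraction of the violation.

The proof bounds the second variation about the exact entangling surface, which is
not known in closed form, by displacing it in proportion to the lapse function. The
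use of the lapse in the stability operator of a minimal surface is borrowed from the
study of static manifolds \cite{Galloway,HMM}. Here it is extended to the
Gauss-Bonnet functional and combined with a variation of the mass.

Section 2 treats the thermodynamics and the $T-M$ plane. Section 3 derives bounds on
the shape of the bulk surface. Section 4 proves (i)--(iv), and section 5 contains
some remarks.

\section{Thermodynamics of Gauss-Bonnet AdS black holes}

We use the conventions of \cite{SXZ}, with $G=1$, $\alpha>0$, and with the mass and
the black hole entropy taken per unit volume of $S^3$. The solution is \cite{Cai}
\begin{equation}\label{metric}
\dd s^2=-f\dd t^2+\frac{\dd r^2}{f}+r^2(\dd\theta^2+\sin^2\theta\,\dd\Omega_2^2),
\qquad f=1-r^2\psi,\qquad \psi+\alpha\psi^2=\frac{\mu}{r^4}-\frac1{L^2},
\end{equation}
on the branch $1+2\alpha\psi>0$. The mass is $M=3\mu/16\pi$, and in terms of the
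horizon radius
\begin{equation}
\mu=r_+^2+\alpha+\frac{r_+^4}{L^2},\qquad S=\frac{r_+^3+6\alpha r_+}{4},\qquad
T=\frac{r_+(1+2r_+^2/L^2)}{2\pi(r_+^2+2\alpha)}.
\end{equation}
The pressure is $P=3/(4\pi L^2)$, and $p=36\alpha/L^2$.

Let $r_1<r_3<r_2$ be the solutions of $T=T^*$. At coexistence, $M-T^*S$ is a quartic
in $r_+$ with two equal minima. Subtracting the minimum value and matching
coefficients gives
\begin{equation}
\Phi\equiv M-T^*S-\text{const}=\frac{3}{16\pi L^2}\big[(r_+-r_3)^2-\sigma^2\big]^2,
\end{equation}
\begin{equation}
r_3=\frac L2\sqrt{1-\frac p3},\qquad \sigma=\frac L2\sqrt{1-p},\qquad
r_{1,2}=r_3\mp\sigma,\qquad T^*=\frac{3r_3}{\pi L^2}.
\end{equation}
This is the coexistence curve of \cite{MoLi}.

Along an isobar $\dd M=T\dd S$, and Maxwell's law reads $\int(T-T^*)\dd S=0$. Hence
\begin{equation}\label{square}
\Ar{I'}-\Ar{II'}=\int_{S_1}^{S_2}(T-T^*)\,T\dd S=\int_{S_1}^{S_2}(T-T^*)^2\dd S>0.
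\end{equation}
To obtain the areas separately, write $r_+=r_3+\sigma z$ and use
$(T-T^*)\dd M=T\dd\Phi$, where
\begin{equation}\label{weight}
|\dd\Phi|=4\Phi(r_3)\,|z|(1-z^2)\dd z,\qquad
\frac{T}{T^*}=1-\frac{\sigma^3z(1-z^2)}{3r_3(r_+^2+2\alpha)}.
\end{equation}
This yields
\begin{equation}\label{DM}
\Delta_M=\frac{a_++a_-}{1+a_-},\qquad
a_\pm=\frac{4\sigma^3}{3r_3}\int_0^1
\frac{z^2(1-z^2)^2\,\dd z}{(r_3\pm\sigma z)^2+2\alpha}.
\end{equation}
As $p\to0$ one finds $a_+\to2/45$, $a_-\to62/45$ and $\Delta_M\to64/107$. As $p\to1$,
\begin{equation}\label{DMcrit}
\Delta_M\sim\frac{4\sqrt6}{35}(1-p)^{3/2}.
\end{equation}

From now on we set $\tilde L=1$, so that $\psi\to-1$ at infinity and
$L^{-2}=1-\alpha$. Define $\kappa=1-2\alpha=\sqrt{1-p/9}$. Then
$L^2\le L^4\le1/\kappa$. Since $r_2^2\le2(r_3^2+\sigma^2)=L^2(1-2p/3)$, every black
hole with $r_1\le r_+\le r_2$ has $\mu\le L^2(2-3p/2)$. Consequently
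\begin{equation}\label{loop}
\frac\mu\kappa\le\frac{2-3p/2}{1-p/9}\le2-p,\qquad
\frac{\alpha\mu}{\kappa^2}\le\frac{p(2-3p/2)}{36\kappa^3}<0.0225,\qquad
\frac\alpha\kappa<\frac1{32}.
\end{equation}
These bounds are all the thermodynamic input that the proof of concavity needs.

\section{HEE of a polar cap in Gauss-Bonnet AdS gravity}

In Gauss-Bonnet gravity the area in the Ryu-Takayanagi formula \cite{RT} is replaced
by the Jacobson-Myers functional \cite{JM,Hung}. As in \cite{SXZ}, it is minimized
over rotationally symmetric surfaces. Such a surface is a curve in the $(r,\theta)$
plane from the axis to $(r_0,\theta_0)$. Let $l$ be the proper length from the axis,
let a prime denote $\dd/\dd l$, and put $Z=r\sin\theta$ and $v=Z'$. The functional
of \cite{SXZ}, which includes the boundary term, is
\begin{equation}\label{functional}
S_A=\pi\int\cL\,\dd l,\qquad \cL=Z^2+2\alpha(1+v^2).
\end{equation}
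Its minimum differs from $\delta S$ by the vacuum value, which is constant on an
isobar.

We shall use the radial functions
\begin{equation}
N=\sqrt f,\qquad b=1+2\alpha\psi,\qquad
\gamma=-\frac r2\partial_r\psi=\frac{2\mu}{r^4b},\qquad
\Gamma=\gamma-\psi=\frac{\partial_rf}{2r},\qquad g=\frac{\alpha\gamma}{b}.
\end{equation}
They satisfy $r\partial_r\gamma=-4\gamma(1-g)$. Since $\psi>-1$, we have $b>\kappa$
and $f<1+r^2$. In an orthonormal frame of the $(r,\theta)$ plane, whose Gaussian
curvature is $-\Gamma$,
\begin{equation}\label{hess}
|\nabla Z|^2=1-\psi Z^2,\qquad
\nabla\nabla Z=Z(\gamma\,\mathbf e_r\otimes\mathbf e_r-\psi\,\mathbf 1).
\end{equation}
Write the unit tangent and normal as $\mathbf t=c\,\mathbf e_r+s\,\mathbf e_\theta$
and $\mathbf n=s\,\mathbf e_r-c\,\mathbf e_\theta$, with $c^2+s^2=1$. The principal
curvatures of the surface are $k_1$, defined by
$\nabla_{\mathbf t}\mathbf n=k_1\mathbf t$, and $k=\mathbf n\cdot\nabla Z/Z$. Then
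\begin{gather}
r'=Nc,\qquad \theta'=s/r,\qquad c'=s(Ns/r-k_1),\qquad rk=Ns-c\cot\theta,
\label{kin1}\\
vc=Z(N/r-ks),\qquad 1-v^2=Z^2(\psi+k^2),\label{kin2}\\
v'=Z(\gamma c^2-\psi-kk_1),\qquad (Zk)'=k_1v+Z\gamma cs.\label{kin3}
\end{gather}
A displacement $\nu\,\mathbf n$ turns the tangent by $\nu'\mathbf n$, and gives
\begin{gather}
\delta(\dd l)=k_1\nu\,\dd l,\quad \delta r=Ns\nu,\quad \delta Z=Zk\nu,\quad
\delta c=s(\nu'-Nc\nu/r),\quad \delta v=Z(k\nu'+\gamma cs\nu),\nonumber\\
\delta k=-v\nu'/Z+(\gamma s^2-\psi-k^2)\nu,\qquad
\delta k_1=-\nu''+(\Gamma-k_1^2)\nu.\label{var}
\end{gather}
The first variation of $S_A/\pi$ is therefore $\int Z^2E\nu\,\dd l$, where
\begin{equation}\label{E}
E=(b+6\alpha k^2)k_1+2(b-2\alpha\gamma c^2)k.
\end{equation}
The equation $E=0$ can be written as
\begin{equation}
k_1=-2\varrho k,\qquad \varrho=\frac{1-2gc^2}{1+6x},\qquad x=\frac{\alpha k^2}{b}.
\end{equation}
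Combining it with \eqref{kin2} and \eqref{kin3}, we get
\begin{equation}\label{Pi}
\Pi'=Z^3b(1+2x)\gamma cs,\qquad \Pi\equiv Z^3b(1+2x)k.
\end{equation}

Let us first check that the minimum is attained by a regular surface. We have
$\cL\ge2\alpha$ and, if $\varphi$ is the direction angle of $\mathbf t$,
\begin{equation}
\cL+\partial_\varphi^2\cL=Z^2b(1+6x)\equiv w,
\end{equation}
which is positive off the axis. So \eqref{functional} is a Finsler length. A
shortest curve to the axis exists, and it is a smooth extremal until it meets the
axis. Reflections in the equator and in the horizon of the two-sided slice are
symmetries. A minimizer cannot cross either mirror, because folding it would produce
a minimizer with a corner. It cannot touch one either, because it would then lie in
it. Thus $\theta<\pi/2$ and $r>r_+$ off the axis.

At the free end the momentum along the axis vanishes, which means $\Pi\to0$ and
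hence $\mathbf n\cdot\nabla Z\to0$. Eq.~\eqref{Pi} gives $|\Pi'|\le C(Z^3+|\Pi|)$, so
$k=O(Z)$. Then \eqref{kin1} gives $c=O(Z)$, and \eqref{Pi} improves the estimate to
$k=O(Z^2)$. If the end point were on the horizon, the same two equations would give
$\sup|c|\le Cl^2\sup|c|$ near it, and the curve would stay on the horizon. Therefore
$N>0$ at the end point, and $c,s>0$ for small $l>0$.

As long as $c,s>0$, eq.~\eqref{Pi} gives $k>0$. By \eqref{kin1}, $s$ cannot then
reach zero, and $c'>0$ at a first zero of $c$, which is impossible. So $c$, $s$ and
$k$ are positive along the whole curve, and
\begin{equation}\label{xi}
\xi\equiv\frac{rk}{Ns}\in(0,1),\qquad c\cot\theta=Ns(1-\xi),\qquad
-\frac{\dd\ln\cos\theta}{\dd r}=\frac1{rf(1-\xi)}.
\end{equation}
Because $f<1+r^2$, the last equation shows that $r^2\cos^2\theta/(1+r^2)$ decreases
outwards. By \eqref{range} it is at least $1/2$ at the cutoff, and hence everywhere.
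Together with the second equation in \eqref{xi}, this implies
\begin{equation}\label{region}
r\ge1,\qquad \tan^2\theta\le\frac{r^2-1}{r^2+1}\le(3-2\sqrt2)\,r^2,\qquad
s\ge\frac1r.
\end{equation}

We now bring in \eqref{loop}. The function $\chi=1+\psi$ solves
$\kappa\chi+\alpha\chi^2=\mu/r^4$, so $0<\chi\le(2-p)/r^4$. For $r\ge1$ it follows
that
\[
b\psi=\frac{\mu}{r^4}-\kappa+\alpha\chi(\chi-2)\le\frac{\mu}{2r^4}=\frac{b\gamma}{4}.
\]
On the surface we therefore have
\begin{equation}\label{bounds}
f\ge\frac p2(1+r^2),\qquad \gamma\le\frac4{r^4},\qquad g\le\frac{0.045}{r^4},\qquad
\Gamma\ge\frac34\gamma,\qquad e\equiv\frac{\alpha f}{r^2b}\le\frac1{16}.
\end{equation}
In particular $0<\varrho\le1$. Since $\dd c/\dd\theta=Ns(1+2\varrho\xi)$, this gives
\begin{equation}\label{ctheta}
c\cot\theta\le\frac{\dd c}{\dd\theta}\le Ns(1+2\xi).
\end{equation}

Finally we bound the curvature. Compare $\Pi$ with
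$R=\frac25\mu c\sin^4\theta/\cos\theta$. By \eqref{Pi} and \eqref{ctheta},
\begin{equation}
\frac{\dd\Pi}{\dd\theta}=2\mu c\sin^3\theta\,(1+2x),\qquad
\frac{\dd R}{\dd\theta}\ge2\mu c\sin^3\theta\Big(1+\frac15\tan^2\theta\Big).
\end{equation}
Near the axis $x=O(\theta^4)$, so $\Pi<R$ there. Wherever $\Pi\le R$ we have
\begin{equation}\label{kbound}
k\le\tfrac15\gamma rc\tan\theta,
\end{equation}
and then $2x\le\frac2{25}g\gamma r^2\tan^2\theta<\frac15\tan^2\theta$. Thus $R-\Pi$
keeps increasing, and \eqref{kbound} holds everywhere. In terms of $\xi$ it reads
\begin{equation}\label{xibound}
\frac{\xi}{1-\xi}\le\frac{\gamma r^2\tan^2\theta}{5}\le\frac45(3-2\sqrt2)<\frac17,
\qquad \xi(1-\xi)\le\frac{\gamma r^2c^2}{5fs^2}.
\end{equation}
Put $u=e\xi$, so that $x=u\xi s^2$, and $X=r^2\Gamma c^2/(fs^2)$. From
\eqref{region}, \eqref{bounds} and \eqref{xibound},
\begin{equation}\label{small}
\xi<\frac18,\qquad x\le\frac u8\le\frac1{1024},\qquad \varrho>0.9,\qquad
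u\le\frac{8gc^2}{35s^2}\le0.0103\,c^2,\qquad X\ge\frac{105}{32}\xi.
\end{equation}

\section{Analytic results}

Fix a mass on the loop and a minimizing surface. Change $\mu$ to $\mu+\tau$, and
displace the surface by $\tau N\eta\,\mathbf n$, where $\eta$ vanishes at the
cutoff. Let $\pi F(\tau)$ be the resulting value of \eqref{functional}. It bounds the
HEE at mass $\mu+\tau$ from above, with equality at $\tau=0$. Our aim is to choose
$\eta$ so that $\ddot F(0)<0$, where a dot denotes $\dd/\dd\tau$. There are three
contributions to compute.

The first comes from the mass alone. Let $\varepsilon=-\partial_\mu f/f=1/(r^2bf)$.
Then $\partial_\mu^2f/f=2e\varepsilon^2$, and at fixed coordinates
\[
\partial_\mu\dd l=\tfrac12\varepsilon c^2\dd l,\qquad
\partial_\mu^2\dd l=\varepsilon^2c^2(1-e-c^2/4)\dd l.
\]
The first two $\mu$-derivatives of
$\cL\,\dd l=(Z^2+2\alpha)\dd l+2\alpha\,\dd Z^2/\dd l$ are thus $\cL_1\dd l$ and
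$\cL_2\dd l$, with
\begin{gather}
\cL_1=\tfrac12\varepsilon c^2\big[Z^2+2\alpha(1-v^2)\big]
=\frac{(1+2x)c^2\sin^2\theta}{2f},\label{L1}\\
\cL_2=Z^2b\varepsilon^2c^2\,Y,\qquad Y=(1+2x)(1-c^2/4)-2ex-(2u-x)s^2.
\end{gather}
Here we used \eqref{kin2}. In particular $\dot F(0)=\int\cL_1\dd l>0$.

The second contribution is the mixed one. Its integrand is linear in $\eta$ and
$\eta'$, and we write it as
\begin{equation}\label{mixed}
\delta(\cL_1\dd l)=(BN\eta'-J'\eta)\,\dd l,\qquad J=0\ \text{on the axis}.
\end{equation}
The terms containing $\nu'$ in \eqref{var} give
\begin{equation}
B=Z^2b\varepsilon cs\,\beta,\qquad \beta=1-2u+4x.
\end{equation}
To find $J$ we set $\nu=N$ and denote this variation by $\delta_N$. Since
$N'=r\Gamma c$, eq.~\eqref{var} becomes
\begin{gather}
\delta_Nr=fs,\qquad \delta_Nc=cs(r\Gamma-f/r),\qquad
\delta_Nk=-N\gamma c^2+r\Gamma sk-Nk^2,\nonumber\\
\delta_Nk_1=-N(2\gamma+r\partial_r\gamma)c^2+r\Gamma sk_1-Nk_1^2.\label{varN}
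\end{gather}
With $E=0$ and \eqref{kin2}, the two factors of $\cL_1\dd l$ vary as
\begin{gather*}
\delta_N(\varepsilon c^2)=-4(1-g)\,\varepsilon c^2fs/r,\\
\delta_N\big\{[Z^2+2\alpha(1-v^2)]\dd l\big\}
=-4\alpha Z^2\big(\gamma fs/r+Nk^2k_1-r\Gamma sk^2\big)\dd l.
\end{gather*}
The terms linear in $g$ and free of $k$ cancel, leaving
\begin{equation}\label{J}
\frac{\dd J}{\dd\theta}=2c^2\sin^2\theta
\Big[1+x\Big(2-2g-2\varrho\xi-\frac{r^2\Gamma}{f}\Big)\Big]
\ge1.99\,c^2\sin^2\theta.
\end{equation}
The inequality holds because $xr^2\Gamma/f\le(g+\alpha/\kappa)\xi^2<0.002$.

The third contribution is quadratic in the displacement. The Jacobi operator has the
self-adjoint form $Z^2\delta E=-(w\nu')'+U\nu$ for some function $U$. For
$\nu=N\eta$, an integration by parts gives
\begin{equation}\label{jacobi}
\int Z^2\nu\,\delta E\,\dd l
=\int\big(wN^2\eta'^2+Z^2N\eta^2\,\delta_NE\big)\dd l.
\end{equation}
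Substituting \eqref{varN} into \eqref{E}, we find
\begin{align}
\frac{\delta_NE}{Nb}&=-4g\gamma c^2s^2-Kk^2
+\frac{8gNsk}{r}\big[(3-2g)c^2-(1-\varrho)\big]
-\frac{8r\Gamma sk}{N}(gc^2+3x\varrho),\\
K&=(1+6x)(4\varrho^2+2\varrho)-24x\varrho-12gc^2(1-2g+2\varrho).\nonumber
\end{align}
By \eqref{bounds} and \eqref{small}, $K\ge5.04-0.03-1.62>3$. Dropping negative terms
and completing the square,
\begin{equation}
\frac{\delta_NE}{Nb}\le-4g\gamma c^2s^2-3k^2+\frac{24gNsc^2k}{r}
\le-4g\gamma c^2s^2(1-12ec^2)\le0.
\end{equation}
So the last term of \eqref{jacobi} can be discarded in an upper bound. This is the
reason for including the lapse in the displacement.

Adding the three contributions and integrating \eqref{mixed} by parts, we obtain
\[
\ddot F(0)\le\int\big[\cL_2+2(BN+J)\eta'+wN^2\eta'^2\big]\dd l.
\]
We choose $\eta'=-(BN+J)/(wN^2)$, which is $O(Z)$ at the axis and so gives a regular
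displacement. The result is
\begin{equation}\label{master}
\ddot F(0)\le\int\frac{Z^2b\varepsilon^2c^2}{1+6x}
\Big[(1+6x)Y-(s\beta+y)^2\Big]\dd l,\qquad y=\frac{NJ}{c\sin^2\theta}.
\end{equation}

It remains to bound $y$ from below. We do this with the exponent 2 replaced by a
general $n\ge1$, which will be needed for RN-AdS. Suppose that \eqref{xi} holds,
that $\dd c/\dd\theta\le Ns(1+n\xi)$, and that
$\dd J/\dd\theta\ge hc^2\sin^n\theta$ for a constant $h$. Suppose also that, for a
constant $0<\lambda<1$,
\begin{equation}\label{cond}
h\ge(2-\lambda)(1+n\xi),\qquad \frac{2h}\lambda>n+3+2n\xi-X
\end{equation}
for all $\theta>0$. We claim that
\begin{equation}\label{ybound}
y\equiv\frac{NJ}{c\sin^n\theta}>y_0\equiv\sqrt{s^2+\lambda c^2}-s.
\end{equation}
To see this, put $J_0=cy_0\sin^n\theta/N$ and
$\zeta=s/\sqrt{s^2+\lambda c^2}\in(0,1]$. We have
\[
sy_0=\frac{\lambda c^2\zeta}{1+\zeta},\qquad
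s\frac{\dd y_0}{\dd c}=c\,[1-(1-\lambda)\zeta],\qquad
\frac{\dd\ln N}{\dd\theta}=\frac{XNs}{c},
\]
and therefore
\[
\frac{\dd J_0}{\dd\theta}\le c^2\sin^n\theta
\Big\{(1+n\xi)[1-(1-\lambda)\zeta]+\frac{\lambda\zeta(n+1-X)}{1+\zeta}\Big\}.
\]
The expression in braces is less than $h$ exactly when
\[
(h-1-n\xi)(1+\zeta^{-1})+(1+n\xi)(1-\lambda)(1+\zeta)>\lambda(n+1-X).
\]
By the first condition in \eqref{cond}, the left side is non-increasing in $\zeta$
on $(0,1]$. At $\zeta=1$ the inequality is the second condition. Hence $J-J_0$
increases from zero, which proves \eqref{ybound}.

For the Gauss-Bonnet black hole take $n=2$, $h=1.99$ and $\lambda=0.78$. By
\eqref{small},
\[
(2-\lambda)(1+2\xi)<1.53,\qquad 5+4\xi-X<5.09<5.10<2h/\lambda,
\]
so \eqref{cond} holds. Since $y_0^2+2sy_0=\lambda c^2$, $y_0\le1-s$ and
$\beta^2\ge2\beta-1$,
\[
(s\beta+y)^2\ge s^2(1-4u+8x)+0.78c^2-4us(1-s).
\]
On the other hand $Y\le s^2(1-2u+3x)+\frac34(1+2x)c^2$, so \eqref{small} gives
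\[
(1+6x)Y\le s^2(1-2u+9x)+0.756c^2.
\]
Also
$(2u+x)s^2+4us(1-s)\le\frac{17}8us(2-s)\le\frac{17}8u\le0.022c^2$.
The square bracket in \eqref{master} is thus at most $(0.756+0.022-0.78)c^2$, and
\begin{equation}\label{negative}
\ddot F(0)\le-\frac1{500}\int_0^{\theta_0}
\frac{c^4\sin^2\theta}{(1+6x)\,rbf^2s}\,\dd\theta<0.
\end{equation}

This estimate is uniform. For $\theta_0/4\le\theta\le\theta_0/2$, eqs.~\eqref{xi},
\eqref{bounds} and \eqref{small} give $\ln(\cos\theta/\cos\theta_0)\le8/(7pr^2)$ and
$c/s\ge\frac78\sqrt p\,\tan\theta$. So on this interval $r$ is bounded above and $c$
is bounded below. Moreover \eqref{L1} gives
$\dot F(0)\le\int_1^\infty f^{-3/2}\dd r$. Hence
\begin{equation}\label{uniform}
\ddot F(0)\le-C_1,\qquad 0<\dot F(0)\le C_2,
\end{equation}
where $C_1,C_2>0$ depend only on $\theta_0$ and on a positive lower bound for $p$.

We can now prove (i), without assuming that the minimizer is unique. The function
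$\delta S(\mu)$ is continuous, because all minimizers lie in $1\le r\le r_0$, where
the integrand is positive and smooth in $\mu$. At each $\mu$ it is touched from above
by a function whose second derivative there is at most $-\pi C_1$. For $C<C_1$, no
function of the form $\delta S+\frac\pi2C\mu^2-(\text{affine function})$ can
therefore have an interior minimum. So $\delta S+\frac\pi2C\mu^2$ lies above its
chords and is concave. The slope $D=\dd\,\delta S/\dd\mu$ exists outside a countable
set, equals $\pi\dot F(0)$, and obeys
\begin{equation}\label{slope}
0<D\le\pi C_2,\qquad D(\mu)-D(\tilde\mu)\ge\pi C_1(\tilde\mu-\mu)\quad
\text{for }\tilde\mu>\mu.
\end{equation}
This is statement (i). The constants do not depend on $r_0$, so strict concavity and
its consequences persist as $r_0\to\infty$.

Next we compare the areas. Let $\langle\cdot\rangle_{\rm I}$ and
$\langle\cdot\rangle_{\rm II}$ be the averages over $r_1<r_+<r_3$ and $r_3<r_+<r_2$
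with weight $|T-T^*|\dd M$. By the definition of the areas,
\begin{equation}\label{ratio}
1-\Delta=(1-\Delta_M)\frac{\langle D\rangle_{\rm II}}{\langle D\rangle_{\rm I}}.
\end{equation}
Every mass in the second range exceeds every mass in the first, so \eqref{slope}
gives
\begin{equation}\label{main}
\Delta\ \ge\ \Delta_M+(1-\Delta_M)\frac{C_1}{C_2}
\big(\langle\mu\rangle_{\rm II}-\langle\mu\rangle_{\rm I}\big)\ >\ \Delta_M\ >\ 0.
\end{equation}
These are the inequalities in (ii). As $p\to1$, the weight \eqref{weight} gives
\[
\langle\mu\rangle_{\rm II}-\langle\mu\rangle_{\rm I}\sim
\frac{16}{15}\,\sigma\,\frac{\dd\mu}{\dd r_+}\Big|_{r_3},
\]
which is asymptotic to a positive multiple of $\sqrt{1-p}$. Together with
\eqref{DMcrit}, this proves (iii).

To see that (ii) is sharp, let $\theta_0\to0$ with $r_0\theta_0\to\infty$. The
monotonicity used for \eqref{region} shows that $r\to\infty$ uniformly on the
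surface. Then $f/r^2\to1$, and $\xi,x\to0$ by \eqref{xibound}. Up to factors tending
to one, \eqref{xi} gives $\theta^2=r(0)^{-2}-r^{-2}$ and $c=\theta/\theta_0$.
Eq.~\eqref{L1} then yields $D\sim\pi\theta_0^4/10$ uniformly on the loop, which is
the first law. By \eqref{ratio}, $\Delta\to\Delta_M$.

The same limit provides a check. With $y=2c^2/(5s)$, the right side of
\eqref{master} becomes
\[
-\frac{\theta_0^8}{\kappa}\int_0^1
\Big(\frac{c^6s^4}{20}+\frac{4c^8s^2}{25}\Big)\dd c=-\frac{2\theta_0^8}{525\kappa},
\]
in agreement with the second-order results of \cite{Blanco,Banerjee}. One may also
compare \eqref{main} with the tables of \cite{SXZ}. Seven of the eight values of
$\Delta$ in their Tables 1 and 2 exceed the value of $\Delta_M$ in their Table 3.
The remaining one, $2.59\%$ against $2.68\%$ at $\theta_0=0.5$ and $p=0.8$, must be
due to numerical error.

We turn finally to the RN-AdS black hole, for which the equal area law was first
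proposed. Let $n=d-2\ge1$ and $L=1$. Then
\begin{equation}
f=1+r^2-\frac{\mu}{r^n}+\frac{q^2}{r^{2n}},\qquad
4\pi T=d\,r_++\frac n{r_+}-\frac{nq^2}{r_+^{2n+1}},
\end{equation}
with $M\propto\mu=r_+^n(1+r_+^2)+q^2/r_+^n$. The free energy at fixed $q$ is
proportional to $r_+^n(1-r_+^2)+(2n+1)q^2/r_+^n$.

We first show that $\mu<2$ on the loop. At the middle root $\dd T/\dd r_+\le0$, so
$r_3^2<n/d$ and $3q^2<r_3^{2n}$. Since $r_1<1$, equality of the two free energies
gives
\[
r_2^n(1-r_2^2)>3q^2(r_1^{-n}-r_2^{-n})>0,
\]
and so $r_2<1$. If $r_2^n\ge\frac43r_1^n$, the middle expression is at least
$q^2/r_2^n$, and $\mu(r_2)<2r_2^n<2$. Otherwise
$\mu(r_2)<\frac73r_2^n<\frac{28}9(n/d)^{n/2}\le\frac{28}{9\sqrt3}<2$.

The HEE is now proportional to $\int Z^n\dd l$. The area minimizer is smooth, since
a singular point could only lie on the axis and rotationally symmetric minimal cones
are flat. Define $\psi$, $\gamma=-\frac r2\partial_r\psi$ and $\Gamma$ from $f$ as
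before. The identities \eqref{hess}--\eqref{var} and \eqref{varN} hold for any $f$.
The function $r^d\gamma=\frac d2\mu-(d-1)q^2/r^n$ increases with $r$. It is positive
outside the horizon, because $\gamma=2\pi T/r_++1/r_+^2$ at $r_+$. Hence $\psi>-1$
again. The extremality condition is $E=k_1+nk=0$, and it gives
\[
\frac{\dd(Z^{n+1}k)}{\dd\theta}=r^d\gamma\,c\sin^{n+1}\theta,\qquad
\frac{\dd c}{\dd\theta}=Ns(1+n\xi).
\]
The argument leading to \eqref{xi} and \eqref{region} is unchanged. Both $r^d\gamma$
and $c/\sin\theta$ increase along the curve, so integration gives
$k\le\gamma rc\tan\theta/(d+1)$. Thus
\[
\frac\xi{1-\xi}\le\frac{d}{d+1}\,\frac{r^2-1}{r^n(r^2+1)}<\frac14,\qquad
\xi(1-\xi)\le\frac{\gamma r^2c^2}{(d+1)fs^2}.
\]
For $d\ge4$ the bound $1/4$ follows from \eqref{region}. For $d=3$ it is equivalent
to $(r-2)^2(r+1)+r-1>0$. For $r\ge1$ we also have
$\gamma-d\,\psi=d-\frac d2\mu/r^d+q^2/r^{2d-2}>0$, that is,
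$\Gamma>(1-1/d)\gamma$. Therefore $\xi<1/5$ and $X\ge\frac45(d-1/d)\xi$, which imply
\begin{equation}\label{RNcond}
\frac54(1+n\xi)<\frac{d+3}4\le\frac d2,\qquad
2n\xi-X<\frac65(d-3)\xi\le\frac{d-3}3.
\end{equation}

In the second variation we now have $\varepsilon=1/(r^nf)$, $w=Z^n$,
$B=Z^n\varepsilon cs$, $\cL_1=\frac12Z^n\varepsilon c^2$ and
$\cL_2=Z^n\varepsilon^2c^2(1-c^2/4)$. Eq.~\eqref{varN} gives
\[
\frac{\dd J}{\dd\theta}=\frac d2c^2\sin^n\theta,\qquad
\delta_NE=-N\big[k_1^2+nk^2+c^2r^{1-d}\partial_r(r^d\gamma)\big]\le0.
\]
In place of \eqref{master} we obtain
\begin{equation}
\ddot F(0)\le\int Z^n\varepsilon^2c^2\Big(\frac34c^2-2sy-y^2\Big)\dd l.
\end{equation}
By \eqref{RNcond}, the conditions \eqref{cond} hold with $h=d/2$ and $\lambda=3/4$.
The integrand is then negative by \eqref{ybound}. On
$\theta_0/4\le\theta\le\theta_0/2$, the bounds $f\ge(1-\mu/2)(1+r^2)$ and $\xi<1/5$
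again keep $r$ bounded and $c$ away from zero. So $\zeta$ stays away from 1, and the
margin in \eqref{ybound} is independent of $r_0$. Strict concavity follows as
before. Eqs.~\eqref{square} and \eqref{ratio} hold on any isocharge loop and give
$\Delta>\Delta_M>0$. This proves (iv).

\section{Concluding remarks}

For polar caps with $\theta_0<\pi/4$, we have proved that the HEE is strictly concave
in the mass across the van der Waals loop of the 5D Gauss-Bonnet AdS black hole, and
of RN-AdS black holes in four or more dimensions. The upper closed region on the
$T-\delta S$ plane is always the larger one. An equal area construction on that
plane would thus overestimate the transition temperature.

The violation has two sources of the same sign. One is the variation of the
temperature along the loop, expressed by \eqref{square}. This is the mechanism
identified in \cite{SXZ,MKM}, and it dominates for small caps at fixed pressure. The
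other is the concavity of $\delta S$, which dominates for any fixed cap close enough
to the critical point.

Two questions are left open. We have proved only a lower bound of order
$(1-p)^{1/2}$, and a matching upper bound would need a lower bound on
$\partial_M^2\delta S$. We also make no claim for $\theta_0\ge\pi/4$. That angle
enters only through \eqref{region}, and we do not expect it to be optimal. Some
restriction is necessary, however. For the whole sphere the HEE is the black hole
entropy, which is convex in $M$ on the unstable branch and obeys Maxwell's law
exactly.

\end{document}
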